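\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Be}{\mathbb{B}^{\mathrm{ext}}}
\newcommand{\Bh}{\widehat{\mathbb{B}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sDh}{\widehat{\mathscr{D}}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
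\newcommand{\p}{\mathsf{p}}
\newcommand{\tp}{\widetilde{\mathsf{p}}}
\DeclareMathOperator{\hgt}{ht}

\title[The double Dyck path algebra as a DAHA of infinite rank]
{The Double Dyck Path Algebra as a\\ Double Affine Hecke Algebra of Infinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E05; 05E10; 20C08; 33D52}

\begin{document}

\begin{abstract}
We determine the structure of the double Dyck path algebra $\B_{q,t}$. We give a PBW basis over $\Z[q^{\pm1},t^{\pm1}]$ and identify the algebra, extended by the Macdonald operators, with a limit of partially spherical double affine Hecke algebras. The polynomial representation is faithful, which answers a question of Gonz\'alez, Gorsky and Simental, and so are all Murnaghan-type representations. For the original algebra of Carlsson and Mellit, the kernel of the polynomial representation is generated by one family of quadratic relations. Modulo lower levels, level $k$ of the extended algebra is the tensor product of the positive elliptic Hall algebra with a positive double affine Hecke algebra of rank $k$ at the shifted parameters $(q,qt)$. This parametrizes all irreducible representations. Finally, a localization of $\B_{q,t}$ carries an action of the braid group on three strands and, at generic rank, has the full elliptic Hall algebra as its spherical subalgebra.
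\end{abstract}

\maketitle

\section{Introduction}

Macdonald functions can be studied in finitely or in infinitely many variables. In $n$ variables, they are governed by the spherical subalgebra of Cherednik's double affine Hecke algebra (DAHA) of type $\mathrm{GL}_n$~\cite{Ch}. In infinitely many variables, this role passes to the elliptic Hall algebra $\E$ of Burban and Schiffmann~\cite{BS}, which is also tied to the $K$-theory of the Hilbert schemes of points in the plane. Schiffmann and Vasserot~\cite{SV1,SV2} joined the two pictures by proving that the positive part $\E^+$ is a limit of spherical DAHAs.

The proofs of the shuffle theorem~\cite{CM}, of its rational version~\cite{Me} and of the compositional Delta theorem~\cite{DM} use a larger algebra, the double Dyck path algebra $\A_{q,t}$ of Carlsson and Mellit. Its variant $\B=\B_{q,t}$ acts on the $K$-theory of parabolic flag Hilbert schemes~\cite{CGM}, and adjoining the Macdonald operators gives an extension $\Be$~\cite{GGS1}. A representation of any of these algebras is a sum $M=\bigoplus_{k\ge0}M_k$ of \emph{levels}, connected by raising and lowering operators $d_\pm$. Gonz\'alez, Gorsky and Simental~\cite{GGS2} proved that the level zero part of $\B$ is the strictly positive half $\E^>$ of $\E$. They left open whether the polynomial representation of $\B$ is faithful, that is, whether the known relations between the geometric operators are complete.

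A link with non-spherical DAHAs has been expected since~\cite{CM}, and it has been made at the level of modules. Ion and Wu~\cite{IW1} obtained the polynomial representation from a stable limit. Bechtloff Weising~\cite{BW1} took limits of the vector-valued Macdonald polynomials of Dunkl and Luque~\cite{DL} to construct the Murnaghan-type $\E^+$-modules $\widetilde W_\lambda$, and in~\cite{BW2} showed that these limits lift to $\B$-modules. One would like to know whether the algebra $\B$ is itself such a limit, and how much of its representation theory is accounted for by $\E^+$ and the DAHAs. In this paper, we answer both questions.

Let $\sD_n=\sD_n(q,t)$ be the positive DAHA with Hecke parameter $q$, and let $\epsilon_k$ be the Hecke symmetrizer in the last $n-k$ variables. Our first result extends the theorem of Schiffmann and Vasserot from level zero to all levels (see Theorems~\ref{pbw} and~\ref{limit}).

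\begin{Theorem}\label{A}
Over $\Z[q^{\pm1},t^{\pm1}]$, the algebra $\B$ is free, with an explicit basis indexed by diagrams of labeled strands. Over $\Q(q,t)$, the algebra $\Be$ surjects for every $n$ onto
\[
\sP_n:=\bigoplus_{0\le k,l\le n}\{u\in\epsilon_k\sD_n\epsilon_l\mid uX_1\cdots X_l\in X_1\cdots X_k\sD_n\},
\]
and this surjection is injective on any given finite-dimensional subspace once $n$ is large.
\end{Theorem}

From this we find all relations between the operators in the proof of the shuffle theorem (see Theorems~\ref{faithful} and~\ref{kernel}).

\begin{Theorem}\label{Bthm}
The polynomial representation of $\B$ and all of its Murnaghan-type representations are faithful. The polynomial representation of $\A_{q,t}$ is not faithful. Its kernel is generated by the elements $d_+d_+^*-T_1d_+^*d_+$, one on each level.
\end{Theorem}

Our main result concerns arbitrary representations (see Theorem~\ref{layers} and Corollary~\ref{irreps}). Write $\one_k$ for the idempotent of level $k$.

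\begin{Theorem}\label{C}
For every $k\ge0$, there is an isomorphism of algebras
\[
\one_k\bigl(\Be/\langle\one_0,\dots,\one_{k-1}\rangle\bigr)\one_k\;\cong\;\sD_k(q,qt)\otimes\E^+ .
\]
Passing to the lowest nonzero level is a bijection from irreducible $\Be$-modules to pairs $(k,N)$, where $k\ge0$ and $N$ is an irreducible $\sD_k(q,qt)\otimes\E^+$-module. The same holds for $\B$ and $\E^>$.
\end{Theorem}

Thus $\B$ sees two different families of DAHAs. The parameter $t$ governs the highest level of a representation, while $qt$ governs the lowest. Theorem~\ref{C} reduces the classification of irreducible modules to that for $\sD_k(q,qt)\otimes\E^+$, and we do not list the latter. It assumes no grading or weight basis. The earlier partial classification in~\cite{GGS1} treats calibrated modules in which every weight vector has nonzero image in level zero.

The last result brings in the whole elliptic Hall algebra, with trivial central charge, and its modular symmetry (see Theorem~\ref{double}).

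\begin{Theorem}\label{D}
The algebra $\B$ embeds in the algebra $\Bh$ obtained by inverting $[d_+,d_-]$ on all positive levels. The braid group on three strands acts on $\Bh$. There is a central element $K$, playing the role of $q^n$, such that $\one_0\Bh\one_0\cong\E$ after extending scalars to $\Q(q,t,K)$.
\end{Theorem}

The algebra $\Bh$ is a DAHA of generic rank in the spirit of Etingof~\cite{Et}. It differs from the double introduced in~\cite{GGS2}, for which a modular group action is asked for there. We make no claims about that double.

The homomorphisms in Theorem~\ref{A} are given by the formulas of~\cite{BW2}, and the quotient by $X_1$ in Lemma~\ref{restrict} is modeled on the connecting maps of~\cite{BW1}. Testing linear independence at $q=t=1$ follows~\cite{SV1}. Sorting modules by an extremal level is the usual method for triangular categories~\cite{SS}, and the automorphisms in Theorem~\ref{D} go back to Cherednik~\cite{Ch} and, as endomorphisms, to Mellit~\cite{Me}. Ion and Wu~\cite{IW2} proved PBW and faithfulness theorems for their stable limit DAHA, a different algebra which has no operators $d_\pm$. Our starting point is that one defining relation of $\B$ can be read as a DAHA relation in two ways, displayed in~\eqref{top} and~\eqref{bottom}.

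The paper is arranged as follows. Section~\ref{defs} fixes notation and introduces the diagrams. In Section~\ref{basis}, we prove Theorem~\ref{A}, and in Section~\ref{faith}, we deduce Theorem~\ref{Bthm}. In Section~\ref{irr}, we build a second basis and use it to prove Theorem~\ref{C}. Section~\ref{loc} treats $\Bh$.

\section{Definitions and notations}\label{defs}

Put $R=\Z[q^{\pm1},t^{\pm1}]$ and $\K=\Q(q,t)$. Algebras are over $\K$ unless a subscript names another base ring. As in~\cite{CGM,BW2}, the Hecke parameter is $q$, so $q$ and $t$ are interchanged relative to~\cite{BW1}. We write $[m]=1+q+\dots+q^{m-1}$ and $\|\beta\|=\sum_i|\beta_i|$. The symbols $e_r$ and $p_r$ denote elementary symmetric polynomials and power sums.

Let $s=(t-1)/(q-1)$, and let $\cO\subset\K$ be the localization of $\Q[q,s]$ at the ideal $(q-1,s)$. It contains $R$ and every $[m]^{-1}$ with $m\ge1$. The \emph{classical limit} is reduction modulo the maximal ideal of $\cO$, which sets $q=t=1$. We use two facts about it. The rank of a matrix over $\cO$ is at least the rank of its classical limit. By Nakayama's lemma, elements span a finitely generated $\cO$-module if they span it in the classical limit.

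\subsection{Some combinatorics}

All bases in this paper are indexed by the following objects.

\begin{Definition}
A \emph{$(k,l)$-diagram} $D$ is a finite multiset of \emph{strands}. A strand has a label $(r,m)\in\Z^2$, at most one \emph{source} in $\{1,\dots,l\}$, and at most one \emph{target} in $\{1,\dots,k\}$. Each source and each target lies on exactly one strand. A strand with both is a \emph{through strand}. A strand with neither is \emph{closed}, and may not have the label $(0,0)$.

We write $|D|$ for the number of strands and put $\deg D=\sum|r|$ and $\hgt D=\sum|m|$, summing over all strands. Suppose that every label has $r\ge0$. We call $D$
\begin{itemize}
\item \emph{admissible} if $r\ge1$ for every strand with a target and no source,
\item \emph{positive} if $r\ge1$ for every strand with no source.
\end{itemize}
\end{Definition}

There are finitely many $(k,l)$-diagrams with bounded $\deg D$ and $\hgt D$.

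Let $n\ge k,l$. A monomial $Y^\beta wX^\alpha$ of $\Q[X_i^{\pm1},Y_i^{\pm1}]\rtimes\Sg_n$ determines a diagram $D$ as follows. For each $j\le n$, take a strand labeled $(\alpha_j,\beta_{w(j)})$, with source $j$ if $j\le l$ and target $w(j)$ if $w(j)\le k$. Then discard the closed strands labeled $(0,0)$. Let $\bar\epsilon_k$ be the average of all permutations of $\{k+1,\dots,n\}$, and put
\[
[D]_n:=\bar\epsilon_kY^\beta wX^\alpha\bar\epsilon_l .
\]
Two monomials give the same diagram exactly when they lie in the same double coset for these permutation groups. Hence the $[D]_n$ with $|D|\le n$ form a basis of $\bar\epsilon_k(\Q[X_i^{\pm1},Y_i^{\pm1}]\rtimes\Sg_n)\bar\epsilon_l$. For $(r,m)\ne(0,0)$, we have
\begin{equation}\label{mult}
\Bigl(\sum_{i=1}^nX_i^rY_i^m\Bigr)[D]_n=(n-|D|)[D']_n+\sum_{\sigma\in D}[D_\sigma]_n ,
\end{equation}
where $D'$ has an extra closed strand labeled $(r,m)$, and $D_\sigma$ is obtained by adding $(r,m)$ to the label of the strand $\sigma$.

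\subsection{Positive double affine Hecke algebra}

We use a presentation in terms of the rotation element.

\begin{Definition}
The Hecke algebra $\sH_n$ has generators $T_1,\dots,T_{n-1}$ satisfying the braid relations and $(T_i-1)(T_i+q)=0$. The affine Hecke algebra has further commuting generators $Y_1^{\pm1},\dots,Y_n^{\pm1}$, with $T_iY_iT_i=qY_{i+1}$ and $T_iY_j=Y_jT_i$ for $j\ne i,i+1$. The algebra $\sD_n=\sD_n(q,t)$ has one more generator $\gamma$, with
\begin{align}
\gamma T_i&=T_{i+1}\gamma\quad(i\le n-2),&\gamma^2T_{n-1}&=T_1\gamma^2,\label{gT}\\
\gamma Y_i&=Y_{i+1}\gamma\quad(i\le n-1),&t\gamma Y_n&=Y_1\gamma.\label{gY}
\end{align}
We set $\sD_0=\K$, and write $\sDh_n$ for the full DAHA, in which $\gamma$ is invertible. Put
\[
X_1=\gamma T_{n-1}\cdots T_1,\qquad X_{i+1}=qT_i^{-1}X_iT_i^{-1},\qquad\pi=Y_1T_1\cdots T_{n-1}.
\]
Let $\epsilon_k$ be the idempotent of the subalgebra $\langle T_{k+1},\dots,T_{n-1}\rangle$ for the character $T_i\mapsto1$.
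\end{Definition}

The following facts are standard~\cite[Chapter~3]{Ch}; see~\cite[Section~2.2]{BW2} for these conventions. The first three hold over $R$.
\begin{itemize}
\item[(H1)] The relations~\eqref{gT} are equivalent to $X_iX_j=X_jX_i$ together with $T_iX_j=X_jT_i$ for $j\ne i,i+1$.
\item[(H2)] The elements $Y^\beta T_wX^\alpha$ with $\alpha\in\Z_{\ge0}^n$, $w\in\Sg_n$, $\beta\in\Z^n$ form a basis of $\sD_n$, and so do the $X^\alpha T_wY^\beta$. For $\sDh_n$ one takes $\alpha\in\Z^n$. The classical limit of $\sDh_n$ is $\Q[X_i^{\pm1},Y_i^{\pm1}]\rtimes\Sg_n$.
\item[(H3)] A second presentation has generators $T_i$, $X_i$, $\pi^{\pm1}$, where the $T_i$ and $X_i$ are related as above, $\pi$ satisfies~\eqref{gT}, $\pi X_i=X_{i+1}\pi$ for $i<n$, and $\pi X_n=tX_1\pi$.
\item[(H4)] The polynomial representation embeds $\sD_n$ in $\K(X)\rtimes(\Z^n\rtimes\Sg_n)$, where $\Z^n$ rescales the variables by powers of $t$. For each group element $g$, the image contains $fg$ for some nonzero $f\in\K(X)$.
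\end{itemize}
Symmetric polynomials in the $X_i$, or in the $Y_i$, commute with $\sH_n$. Hence (H3) and~\eqref{gY} give
\begin{equation}\label{comm}
[Y_1,p_r(X)]=(t^r-1)X_1^rY_1,\qquad[p_m(Y),\gamma]=(1-t^{-m})Y_1^m\gamma .
\end{equation}
For $m\ne0$, the derivation $\partial_m=(1-t^{-m})^{-1}[p_m(Y),-]$ is therefore defined over $R$. Its classical limit sends $X_i$ to $X_iY_i^m$.

We record two consequences of these facts.

\begin{Lemma}\label{ideals}
Every nonzero two-sided ideal of $\sD_n$ contains a nonzero element of $\K[X]$. The center of $\sD_n$ is $\K$.
\end{Lemma}

\begin{proof}
Use (H4), and take a nonzero element $u=\sum f_gg$ of the ideal with the fewest terms. If $f_{g_0}\ne0$ and $h\in\K[X]$, then $uh-g_0(h)u$ has fewer terms, so it vanishes. The group acts faithfully on $\K[X]$, so $u=f_{g_0}g_0$. Now multiply by an element $fg_0^{-1}$ and clear denominators. A central element commutes with $\K[X]$ and acts on $\K[X]$, so it is a polynomial. It commutes with $\pi^n$, so it is constant.
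\end{proof}

\begin{Lemma}\label{bern}
Let $G\subset\Sg_n$ be the group of permutations of an interval, with Hecke algebra $\sH_G$, and choose a set $\Omega$ of representatives of the $G$-orbits on $\Z^n$. Over $R$, we have
\[
\sum_{\|\beta\|\le h}Y^\beta\sH_G=\sum_{\|\beta\|\le h}\sH_GY^\beta=\sum_{\beta\in\Omega,\ \|\beta\|\le h}\sH_GY^\beta\sH_G .
\]
The same holds for the $X^\alpha$, with $\alpha$ ranging over $\Z^n$ or over $\Z^n_{\ge0}$.
\end{Lemma}

\begin{proof}
The first equality follows from the Bernstein relation
\[
T_if=s_i(f)T_i+(q-1)Y_{i+1}\frac{f-s_i(f)}{Y_i-Y_{i+1}}.
\]
For $\beta_i>\beta_{i+1}$, it reads $T_iY^\beta=qY^{s_i\beta}T_i^{-1}+(q-1)\sum Y^{\beta'}$, summed over the lattice points strictly between $\beta$ and $s_i\beta$. These have $\|\beta'\|\le\|\beta\|$ and smaller Euclidean norm. The second equality follows by induction on that norm. For the $X_i$, replace $q$ and $T_i$ by their inverses.
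\end{proof}

\subsection{Elliptic Hall algebra}\label{eha}

Let $\E$ be the elliptic Hall algebra with trivial central charge, with its usual elements $P_{r,m}$ for $(r,m)\ne(0,0)$. The subalgebra $\E^>$ is generated by the $P_{r,m}$ with $r\ge1$, and $\E^+$ is generated by $\E^>$ and the $P_{0,m}$. We use the following results of~\cite{BS,SV1,SV2}.
\begin{itemize}
\item The monomials in the $P_{r,m}$, taken in a suitable fixed order, form a basis of $\E$.
\item The $P_{r,0}$ and $P_{0,m}$ generate $\E$. Those which lie in $\E^+$ generate $\E^+$.
\item For each $n$, there is a homomorphism $\E\to\epsilon_0\sDh_n\epsilon_0$ sending $P_{r,0}$ to $p_r(X)\epsilon_0$ and $P_{0,m}$ to $p_m(Y)\epsilon_0$, up to powers of $t$ independent of $n$. The image of $P_{r,m}$ has classical limit $\sum_iX_i^rY_i^m\bar\epsilon_0$.
\end{itemize}
By~\eqref{mult}, any finite set of ordered monomials has linearly independent images for large $n$. So we may identify $\E^+$ with the subalgebra of $\prod_n\epsilon_0\sD_n\epsilon_0$ generated by the $p_r(X)$ with $r\ge1$ and the $p_m(Y)$ with $m\ne0$.

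\subsection{Double Dyck path algebra}

We now recall the main object of this paper.

\begin{Definition}[{\cite{CGM}}]
The algebra $\B$ is generated by orthogonal idempotents $\one_k$ for $k\ge0$, arrows $d_+$ from level $k$ to level $k+1$, arrows $d_-$ from level $k+1$ to level $k$, and loops $T_1,\dots,T_{k-1}$, $z_1^{\pm1},\dots,z_k^{\pm1}$ at level $k$. On positive levels, put $\varphi=d_+d_--d_-d_+$. The loops satisfy the affine Hecke relations with $Y_i=z_i$, and the following relations hold on level $k$:
\begin{gather}
d_-T_i=T_id_-\ \ (i\le k-2),\quad d_-^2T_{k-1}=d_-^2,\quad d_+T_i=T_{i+1}d_+,\quad T_1d_+^2=d_+^2,\label{dT}\\
q\varphi d_-=d_-\varphi T_{k-1}\ \ (k\ge2),\qquad T_1\varphi d_+=qd_+\varphi\ \ (k\ge1),\label{dphi}\\
d_-z_i=z_id_-\ \ (i\le k-1),\qquad d_+z_i=z_{i+1}d_+,\label{dz}\\
z_1(qd_+d_--d_-d_+)=qt\,\varphi z_k\ \ (k\ge1).\label{main}
\end{gather}
Modules are required to satisfy $M=\bigoplus_kM_k$, where $M_k=\one_kM$.
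\end{Definition}

In~\cite{CGM}, $\varphi$ is divided by $q-1$, which does not change the relations. We invert the $z_i$ as in~\cite{GGS2}. The algebra is graded by the number of letters $d_+$, which we call the \emph{degree}. An element has \emph{height at most $h$} if it is a combination of words with at most $h$ letters $z_i^{\pm1}$.

For $m\ne0$, there is a derivation $\partial_m$ of $\B_R$ with $\partial_md_+=z_1^md_+$ which kills the other generators. This is checked in~\cite[Section~2.2]{GGS1} for $m>0$, and the check does not depend on the sign of $m$. These derivations commute. The extended algebra $\Be=\B\rtimes\K[\Delta_m\mid m\ne0]$ is defined by $[\Delta_m,u]=\partial_mu$.

The next lemma explains where the DAHAs come from.

\begin{Lemma}\label{phi}
On level $k\ge1$ of $\B_R$, the element $\varphi$ satisfies~\eqref{gT} with $n=k$, and $\varphi z_i=z_{i+1}\varphi$ for $i<k$. Moreover,
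\begin{align}
t\,\varphi z_k&=z_1\varphi+(1-q^{-1})z_1d_-d_+,\label{top}\\
qt\,\varphi z_k&=z_1\varphi+(q-1)z_1d_+d_-.\label{bottom}
\end{align}
\end{Lemma}

\begin{proof}
The relations $\varphi T_i=T_{i+1}\varphi$ and $\varphi z_i=z_{i+1}\varphi$ follow from~\eqref{dT} and~\eqref{dz}. By~\eqref{dT} and~\eqref{dphi},
\[
T_1\varphi^2=qd_+\varphi d_--q^{-1}d_-T_1\varphi d_+T_{k-1}=d_+d_-\varphi T_{k-1}-d_-d_+\varphi T_{k-1}=\varphi^2T_{k-1}.
\]
Both~\eqref{top} and~\eqref{bottom} are rearrangements of~\eqref{main}.
\end{proof}

Put $y_1=q^{1-k}\varphi T_{k-1}\cdots T_1$ and $y_{i+1}=qT_i^{-1}y_iT_i^{-1}$. By (H1), the $T_i$ and $y_i$ satisfy the same relations as the $T_i$ and $X_i$. By~\eqref{dphi}, we have $d_-y_i=y_id_-$ for $i<k$.

\section{The double Dyck path algebra from DAHA}\label{basis}

\subsection{The maps $\rho_n$}

We regard $\bigoplus_{k,l\le n}\epsilon_k\sD_n\epsilon_l$ as an algebra under matrix multiplication. It acts on $\bigoplus_{k\le n}\epsilon_kV$ for any $\sD_n$-module $V$. Up to scalars, the following formulas are those of~\cite{BW2}. We include the verification, since we need it on a larger space and on the top level.

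\begin{Proposition}\label{rho}
There is a homomorphism $\rho_n\colon\Be\to\sP_n$ which kills $\one_k$ for $k>n$ and is given on level $k\le n$ by
\[
T_i\mapsto T_i\epsilon_k,\quad z_i\mapsto Y_i\epsilon_k,\quad d_+\mapsto q^k\gamma\epsilon_k\ (k<n),\quad d_-\mapsto[n-k+1]\epsilon_{k-1},\quad\Delta_m\mapsto\frac{p_m(Y)\epsilon_k}{1-t^{-m}}.
\]
It sends $y_i$ to $X_i\epsilon_k$.
\end{Proposition}

\begin{proof}
We check the relations on $\bigoplus_k\epsilon_kV$ with $V=\sD_n$. By~\eqref{gT}, $\gamma\epsilon_kV\subset\epsilon_{k+1}V$. The relations~\eqref{dT} and~\eqref{dz}, and those involving $\Delta_m$, follow at once from~\eqref{gT}--\eqref{comm}.

Put $g_k=X_1T_1^{-1}\cdots T_{k-1}^{-1}=\gamma T_{n-1}\cdots T_k$. On $\epsilon_kV$, the operator $d_+$ equals $q^kg_{k+1}$, and $d_-$ equals
\[
S_k:=1+qT_k^{-1}+\dots+q^{n-k}T_{n-1}^{-1}\cdots T_k^{-1}.
\]
For $1\le k<n$, we have $S_k=1+qS_{k+1}T_k^{-1}$, and $S_{k+1}$ commutes with $g_k$. Also $S_n=1$. Thus $\varphi$ acts as $q^{k-1}g_k$ for all $1\le k\le n$, and $y_i$ acts as $X_i$. The relations~\eqref{dphi} become $g_{k-1}S_k=S_kg_{k-1}$ and $T_1g_{k+1}^2=g_{k+1}^2T_k$, and the latter holds by (H1).

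It remains to check~\eqref{bottom}. For $v\in\epsilon_kV$ and $k\le j\le n$, put $v_j=q^{j-k}T_{j-1}^{-1}\cdots T_k^{-1}v$. Then $T_jv_j=v_{j+1}-(q-1)v_j$, and $T_iv_j=v_j$ for $i>j$. Therefore
\[
T_{n-1}\cdots T_kv=v_n-(q-1)(v_k+\dots+v_{n-1})=qv_n-(q-1)S_kv .
\]
So the right side of~\eqref{bottom} sends $v$ to
\[
q^kY_1\gamma v_n=q^kt\gamma Y_nv_n=q^kt\gamma T_{n-1}\cdots T_kY_kv=qt\varphi z_kv.
\]

Finally, $q^kg_{k+1}=T_1\cdots T_kX_{k+1}$ gives $\gamma^kV=X_1\cdots X_kV$ by induction. This subspace is stable under all $Y_i^{\pm1}$ and under $T_i$ for $i\ne k$. Hence the image of each generator lies in $\sP_n$.
\end{proof}

\subsection{The PBW basis}

We attach an element of $\B_R$ to every positive diagram.

\begin{Definition}\label{bD}
Let $D$ be a positive $(k,l)$-diagram, and put $N=|D|$ and $b=N-l$. Number the strands $1,\dots,N$ so that the strand with source $i$ has number $b+i$. Choose $w\in\Sg_N$ which sends the strand with target $i$ to $i$, for all $i\le k$. Define $\alpha\in\Z_{\ge0}^N$ and $\beta\in\Z^N$ by requiring that strand $j$ have the label $(\alpha_j+1,\beta_{w(j)})$ if $j\le b$ and $(\alpha_j,\beta_{w(j)})$ if $j>b$.

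We make these choices so that $\alpha_1\ge\dots\ge\alpha_b$ and $\beta_{k+1}\ge\dots\ge\beta_N$. Let $G$ and $G'$ be the groups of permutations of $\{k+1,\dots,N\}$ and $\{1,\dots,b\}$. Then $D$ is equivalent to the data of $\alpha$, $\beta$ and the double coset $G_\beta wG'_\alpha$, where subscripts denote stabilizers. Take $w$ shortest in its double coset, and put
\[
b_D:=d_-^{N-k}z^\beta T_wy^\alpha d_+^{N-l}\one_l .
\]
\end{Definition}

\begin{Example}
There are three families of positive $(1,1)$-diagrams of degree one. A single through strand labeled $(1,i)$ gives $z_1^iy_1$. A strand $(1,i)$ with only a target and a strand $(0,j)$ with only a source give $d_-z_1^iz_2^jd_+$. A through strand $(0,i)$ and a closed strand $(1,j)$ give $d_-z_1^iz_2^jT_1d_+$.
\end{Example}

Let $\B_{>n}$ be the ideal generated by the $\one_j$ with $j>n$.

\begin{Theorem}\label{pbw}
The $b_D$, for positive $(k,l)$-diagrams $D$, form an $R$-basis of $\one_k\B_R\one_l$. Those with $\deg D=d$ and $\hgt D\le h$ span the elements of degree $d$ and height at most $h$. The kernel of $\rho_n$ on $\B$ is $\B_{>n}$, and it is spanned by the $b_D$ with $|D|>n$.
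\end{Theorem}

\begin{proof}
Let $\mathcal S_h$ be the $R$-span of all elements $d_-^az^\beta T_wy^\alpha d_+^b$ with $\|\beta\|\le h$. It contains the idempotents. By~\eqref{dT}, \eqref{dz} and Lemma~\ref{bern}, left multiplication by $d_-$ or $T_i$ preserves $\mathcal S_h$, and left multiplication by $z_i^{\pm1}$ maps it to $\mathcal S_{h+1}$. Multiplication by $T_i$ does not change $a$.

We show by induction on $a$ that left multiplication by $\varphi$, and then by $d_+$, preserves $\mathcal S_h$. The inductive steps are given by $\varphi d_-=q^{-1}d_-\varphi T_i$, for the appropriate $i$, and by $d_+d_-=d_-d_++\varphi$. Let $a=0$, and let $N$ be the level of $z^\beta$. By~\eqref{dT}--\eqref{dz}, $d_+$ can be moved to the right past the $z_i$, the $T_i$ and $\varphi$. This settles the case of $d_+$. For $\varphi$, we have $\varphi z^\beta=z_2^{\beta_1}\cdots z_N^{\beta_{N-1}}\varphi z_N^{\beta_N}$. Iterating~\eqref{top} gives, for $m\in\Z$ and $u=t^{-1}z_1$,
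\begin{equation}\label{phiz}
\varphi z_N^m=u^m\varphi+(1-q^{-1})\,d_-\,u\,\frac{z_{N+1}^m-u^m}{z_{N+1}-u}\,d_+ .
\end{equation}
Each monomial between $d_-$ and $d_+$ has the form $z_1^iz_{N+1}^{m-i}$, with $i$ between $0$ and $m$. Moving $d_+$ to the right as before completes the induction. Thus $\mathcal S_h$ contains every element of height at most $h$.

Now fix $k$, $l$, $N$, and let $G$ and $G'$ be as in Definition~\ref{bD}. By~\eqref{dT}, we have $d_-^{N-k}T_v=d_-^{N-k}$ for $v\in G$ and $T_vd_+^{N-l}=d_+^{N-l}$ for $v\in G'$. By Lemma~\ref{bern}, we may therefore assume that $\alpha$ and $\beta$ are sorted as in Definition~\ref{bD}. Write $w=vw_0v'$ with $v\in G_\beta$, $v'\in G'_\alpha$, $w_0$ shortest in its double coset, and lengths adding. Then $T_v$ commutes with $z^\beta$ and $T_{v'}$ commutes with $y^\alpha$, so both are absorbed. This proves the spanning statements.

If $|D|=N\le n$, the classical limit of $\rho_n(b_D)$ is a positive multiple of
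\[
\bar\epsilon_kY^\beta wX^\alpha X_1\cdots X_b\,c^b\,\bar\epsilon_l=[D]_n ,
\]
where $b=N-l$ and $c=s_1\cdots s_{n-1}$ is the cycle $j\mapsto j+1$. So the $\rho_n(b_D)$ with $|D|\le n$ are linearly independent over $\K$. As $n$ is arbitrary, the $b_D$ are a basis. The $b_D$ with $|D|>n$ lie in $\B_{>n}\subset\ker\rho_n$, which gives the last assertion.
\end{proof}

\begin{Remark}
If the $z_i$ are not inverted, the same proof gives a basis indexed by the positive diagrams whose labels all have $m\ge0$. That version of the algebra therefore embeds in $\B$.
\end{Remark}

\subsection{Limit of the $\sP_n$}

We can now finish the proof of Theorem~\ref{A}.

\begin{Theorem}\label{limit}
The map $\rho_n\colon\Be\to\sP_n$ is surjective. It is injective on any given finite-dimensional subspace for all large $n$.
\end{Theorem}

\begin{proof}
An admissible diagram $D$ consists of a positive diagram $D_0$ and some closed strands labeled $(0,m_1),\dots,(0,m_j)$. Put $b_D=\prod_i(1-t^{-m_i})\Delta_{m_i}\cdot b_{D_0}$. These elements form a basis of $\Be$. If $|D|\le n$, then by~\eqref{mult} the classical limit of $\rho_n(b_D)$ is a positive multiple of $[D]_n$ plus diagrams with fewer strands. Hence these $\rho_n(b_D)$ are linearly independent, which proves the second assertion.

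Let $F$ be the $\cO$-span of the $Y^\beta T_wX^\alpha$ in $\sD_n$ with $\|\alpha\|=d$ and $\|\beta\|\le h$. It is an $\sH_n$-bimodule by Lemma~\ref{bern}. Over $\cO$, consider the map of free modules
\[
\epsilon_kF\epsilon_l\longrightarrow\sD_n/X_1\cdots X_k\sD_n,\qquad u\longmapsto uX_1\cdots X_l .
\]
The kernel of its classical limit has as a basis the $[D]_n$ with $D$ admissible, $|D|\le n$, $\deg D=d$ and $\hgt D\le h$. The kernel over $\K$ has no larger dimension, and it contains the corresponding independent elements $\rho_n(b_D)$. So they span it. These kernels span $\sP_n$.
\end{proof}

\section{Faithful representations}\label{faith}

\subsection{Polynomial and Murnaghan-type representations}

We start with a criterion which involves only $d_-$ and the $y_i$.

\begin{Proposition}\label{criterion}
If a $\B$-module $M$ is not faithful, then for every large $n$ there is a nonzero polynomial $f$ with $f(y_1,\dots,y_n)M_n\subset d_-M_{n+1}$.
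\end{Proposition}

\begin{proof}
Let $I$ be the annihilator of $M$, and take $0\ne u\in\one_kI\one_l$. For large $n$, we have $\rho_n(u)\ne0$. Then $\rho_n(d_+^{n-k}ud_-^{n-l})$ is a nonzero multiple of $\gamma^{n-k}\rho_n(u)\ne0$. The map $\rho_n\colon\one_n\B\one_n\to\sD_n$ is surjective, so the image of $\one_nI\one_n$ is a nonzero ideal. It contains some $f(X)\ne0$ by Lemma~\ref{ideals}. By Theorem~\ref{pbw}, $f(y)\in I+d_-\one_{n+1}\B$.
\end{proof}

The \emph{polynomial representation} of~\cite{CGM} has levels $\Lambda\otimes\K[y_1,\dots,y_k]$, where $\Lambda$ is the ring of symmetric functions in an alphabet $Z$. It is isomorphic to the localized equivariant $K$-theory of the parabolic flag Hilbert schemes. We need only two facts about it (see~\cite[Section~2.1]{GGS1}). Up to a scalar, $y_i$ acts by multiplication. On level $k$,
\begin{equation}\label{dminus}
d_-F=-F[Z-(q-1)y_k]\operatorname{Exp}[-y_k^{-1}Z]\big|_{y_k^{-1}},
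\end{equation}
where the bar extracts the coefficient of $y_k^{-1}$.

For a partition $\lambda$ and large $n$, let $V_{\lambda^{(n)}}$ be the $\sD_n$-module of polynomials with values in the Specht module of shape $(n-|\lambda|,\lambda)$. It is free over $\K[X]$. The connecting maps $V_{\lambda^{(n+1)}}\to V_{\lambda^{(n)}}$ of~\cite[Section~3.2]{BW1} commute with $X_1,\dots,X_n$ and kill the image of $X_{n+1}$. By~\cite{BW2}, after rescaling the $Y_i$, they are compatible with the operators of Proposition~\ref{rho} on the spaces $X_1\cdots X_k\epsilon_kV_{\lambda^{(n)}}$. The graded inverse limit is the \emph{Murnaghan-type representation} $\mathfrak L(\lambda)$ of $\B$. Its level zero is $\widetilde W_\lambda\ne0$.

\begin{Theorem}\label{faithful}
The polynomial representation and all $\mathfrak L(\lambda)$ are faithful $\B$-modules.
\end{Theorem}

\begin{proof}
By Proposition~\ref{criterion}, it suffices to find, for large $n$, a nonzero $\K[y]$-linear map from $M_n/d_-M_{n+1}$ to a torsion-free module. For the polynomial representation, set $Z=0$. This kills the image of $d_-$, since~\eqref{dminus} becomes the coefficient of $y_k^{-1}$ in a polynomial.

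For $\mathfrak L(\lambda)$, project level $n$ to $V_{\lambda^{(n)}}$. In rank $n+1$, the operator $d_-$ on level $n+1$ is an inclusion, with image inside $X_{n+1}V_{\lambda^{(n+1)}}$. So the projection kills the image of $d_-$. If $0\ne v\in\widetilde W_\lambda$, then $v$ has nonzero projection for all large $n$. So does $d_+^nv$, because $\gamma$ is injective on $V_{\lambda^{(n)}}$.
\end{proof}

\subsection{The Carlsson--Mellit algebra}

The algebra $\A_{q,t}$ of~\cite{CM} has generators $\one_k$, $T_i$, $d_-$ and two raising arrows $d_+$, $d_+^*$. The triple $(T_i,d_+,d_-)$ satisfies the Hecke relations, \eqref{dT} and~\eqref{dphi}. So does $(T_i^{-1},d_+^*,d_-)$, with $q^{-1}$ in place of $q$. Define $\varphi$ and $y_i$ as before, and on level $k$ put
\[
\varphi^*=[d_+^*,d_-],\qquad y_1^*=-q^k\varphi^*T_{k-1}^{-1}\cdots T_1^{-1},\qquad y^*_{i+1}=q^{-1}T_iy_i^*T_i .
\]
The remaining relations on level $k$ are
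\begin{equation}\label{mixed}
d_+y_i^*=y_{i+1}^*d_+,\qquad d_+^*y_i=y_{i+1}d_+^*,\qquad y_1^*d_+=-tq^{k+1}y_1d_+^*.
\end{equation}
By~\cite[Theorems~3.2.7 and~3.4.2]{CGM}, there is a homomorphism $\psi\colon\A_{q,t}\to\B$ which fixes $T_i$ and $d_\pm$ and sends $d_+^*\one_k$ to $q^{-k}z_1d_+\one_k$, and the polynomial representation of $\A_{q,t}$ is the pullback along $\psi$. By~\eqref{main}, $\psi(y_1^*)=-qt\,y_1z_1$.

\begin{Theorem}\label{kernel}
The elements $\varrho_k=(d_+d_+^*-T_1d_+^*d_+)\one_k$ are nonzero. They generate the kernel of the polynomial representation of $\A_{q,t}$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{faithful}, this kernel is $\ker\psi$. On level $k$,
\[
\psi(d_+d_+^*)=q^{-k}z_2d_+^2=q^{-k-1}T_1z_1d_+^2=\psi(T_1d_+^*d_+),
\]
so $\varrho_k\in\ker\psi$. All relations of $\A_{q,t}$ are homogeneous in $d_-$, and those without $d_-$ preserve the order of the letters $d_+$ and $d_+^*$ in a word. Thus $\varrho_k=0$ would force $d_+d_+^*\one_k=0$. This is false, since $z_2d_+^2\one_k\ne0$ in $\B$.

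Let $\A'$ be the quotient by all $\varrho_k$, and let $\A'_{>N}$ be its ideal generated by the levels above $N$. We must show that $\psi$ is injective on $\A'$. Let $\mathscr C_N$ be the subalgebra generated by the $T_i$, $y_i$, $y_i^*$ on level $N$. The relations give
\[
\mathscr C_{N-1}d_-\subset d_-\mathscr C_N,\qquad d_+\mathscr C_N\subset\mathscr C_{N+1}d_+,\qquad d_+^*\mathscr C_N\subset\mathscr C_{N+1}d_+^*,
\]
and $\varphi,\varphi^*\in\mathscr C_N$. Hence $\A'$ is spanned by the sets $d_-^a\mathscr C_N\omega$, where $\omega$ is a word in $d_+$ and $d_+^*$. Left multiplication by a generator never lowers $N$. So $\A'_{>N}$ is spanned by those sets whose middle level exceeds $N$. In particular, each homogeneous element of $\A'_{>N}\one_l$ has more than $N-l$ raising letters, and $\bigcap_N\A'_{>N}=0$.

Fix $l\le N$, and put $b=N-l$ and $M=\one_N(\A'/\A'_{>N})\one_l$. We claim that $\rho_N\psi$ is injective on $M$. On level $N$, we have $\varphi y_i^*=y_{i+1}^*\varphi$ for $i<N$. Modulo $\A'_{>N}$, we have $\varphi=d_+d_-$ and $\varphi^*=d_+^*d_-$, so~\eqref{mixed} gives
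\[
y_1^*\varphi=-tq^Ny_1\varphi^*=t\,y_1y_1^*T_1\cdots T_{N-1}=t\,\varphi y_N^* .
\]
These are the relations~\eqref{gY}. Now define $M$ over $\cO$ by the same presentation. It is finitely generated in each degree. Its classical limit is a module over $\Q[y,y^*]\rtimes\Sg_N$, generated by the words $\omega=a_1\cdots a_b$ with $a_i\in\{d_+,d_+^*\}$.

In the classical limit, \eqref{dT} and $\varrho_k=0$ say that $\Sg_b$ acts on these words by permuting their letters. The last relation in~\eqref{mixed} then shows that $y_i^*\omega=-y_i\omega'$ whenever $a_i=d_+$, where $\omega'$ has $d_+^*$ in place of $a_i$. So the classical limit is spanned by the elements
\[
w\,y^\alpha(y^*)^\beta\omega,\qquad w\in\Sg_N/\Sg_b,\qquad\beta_i=0\text{ whenever }a_i=d_+ .
\]
The image of this element is
\[
\pm\,w\,X^{\alpha+\beta}X_1\cdots X_b\,Y^\beta\prod_{a_i=d_+^*}Y_i\cdot c^b\bar\epsilon_l,
\]
where $c=s_1\cdots s_{N-1}$, and $c^b\bar\epsilon_lc^{-b}$ is the symmetrizer of $\Sg_b$. The exponents of the $Y_i$ determine $\omega$ and $\beta$, and those of the $X_i$ then determine $\alpha$. So these images are linearly independent. Homogeneous lifts of the spanning elements therefore span $M$ and have independent images, which proves the claim.

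Finally, suppose $0\ne u\in\one_k\A'\one_l$ and $\psi(u)=0$. Take the least $N$ with $u\notin\A'_{>N}$. Then $u\equiv d_-^{N-k}u'$ modulo $\A'_{>N}$, with $0\ne u'\in M$. By~\eqref{dT}, we may assume that $u'=\epsilon_ku'$. Then $\rho_N\psi(u)=[N-k]!\,\rho_N\psi(u')\ne0$, a contradiction.
\end{proof}

\section{Irreducible representations}\label{irr}

The basis $(b_D)$ is adapted to the ideals generated by high levels. In this section, we construct a basis adapted to the ideals $\B_{<k}$ generated by $\one_0,\dots,\one_{k-1}$. We use it to compute the algebras
\[
Q_k:=\one_k(\B/\B_{<k})\one_k
\]
and their analogues $Q_k^{\mathrm{ext}}=Q_k\rtimes\K[\Delta_m]$ for $\Be$.

\subsection{Power sums}

On level $k$, put $x_+=T_k^{-1}\cdots T_1^{-1}d_+$. Then $\rho_n(x_+)=X_{k+1}\epsilon_k$ for $k<n$.

\begin{Lemma}\label{powers}
For $r\ge1$ and $k\ge0$, there is $\p_r\in\one_k\B_\cO\one_k$ of degree $r$ and height $0$ such that $\rho_n(\p_r)=p_r(X_1,\dots,X_n)\epsilon_k$ for all $n\ge k$.
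\end{Lemma}

\begin{proof}
For $k<i_1<\dots<i_r\le n$, the relation $X_{i+1}=qT_i^{-1}X_iT_i^{-1}$ gives
\[
\epsilon_kX_{i_1}\cdots X_{i_r}\epsilon_k=q^{\sum_j(i_j-k-j)}\epsilon_kX_{k+1}\cdots X_{k+r}\epsilon_k .
\]
The sum of these powers of $q$ over all index sets is $[n-k]!/([r]!\,[n-k-r]!)$. Hence
\[
\rho_n(d_-^rx_+^r)=[r]!\,e_r(X_{k+1},\dots,X_n)\epsilon_k,
\]
both sides being zero if $r>n-k$. Now apply Newton's identities and add $y_1^r+\dots+y_k^r$.
\end{proof}

We correct these elements so that they will commute with the $z_i$ in $Q_k$.

\begin{Definition}
On level $k$, put
\[
\tp_r=\p_r-c_r\,(y_1^r+\dots+y_k^r),\qquad c_r=\frac{t^r-1}{(qt)^r-1}.
\]
Put $\tp_{r,0}=\tp_r$ and $\tp_{r,m}=\frac1r\partial_m\tp_r$ for $m\ne0$. Fix a total order on the pairs $(r,m)$ with $r\ge1$.
\end{Definition}

Since $t-1=s(q-1)$ and $qt-1=(q-1)(1+qs)$, the scalar $c_r$ lies in the maximal ideal of $\cO$. Thus $\tp_{r,m}\in\B_\cO$. It has degree $r$ and height at most $|m|$, and the classical limit of $\rho_n(\tp_{r,m})$ is $\sum_iX_i^rY_i^m\bar\epsilon_k$.

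\subsection{A second basis}

For $j\le k$, let $w$ range over the shortest representatives of $\Sg_k/(\Sg_j\times\Sg_{k-j})$. Let $\alpha\in\Z_{\ge0}^k$ and $\beta\in\Z^k$ range over the vectors whose first $j$ entries vanish. Define
\[
\mathcal U_{k,j}=\{T_wz^\beta y^\alpha x_+^{k-j}\one_j\},\qquad\mathcal W_{j,k}=\{\one_jd_-^{k-j}z^\beta y^\alpha T_{w^{-1}}\}.
\]
Let $\mathcal M_j$ consist of the elements $z^\beta T_wy^\alpha\zeta$ on level $j$, where now $\alpha\in\Z^j_{\ge0}$, $\beta\in\Z^j$ and $w\in\Sg_j$ are arbitrary, and $\zeta$ is an ordered monomial in the $\tp_{r,m}$.

\begin{Proposition}\label{second}
The products $u_1u_2u_3$ with $(u_1,u_2,u_3)\in\mathcal U_{k,j}\times\mathcal M_j\times\mathcal W_{j,l}$ and $j\le\min(k,l)$ form a basis of $\one_k\B\one_l$. Those with $j<i$ form a basis of $\one_k\B_{<i}\one_l$.
\end{Proposition}

\begin{proof}
The triples are in bijection with the positive $(k,l)$-diagrams $D$ having $j$ through strands. Here $u_1$ records the strands with only a target, $u_3$ records those with only a source, $z^\beta T_wy^\alpha$ records the through strands, and $\zeta$ records the closed ones. The product has degree $\deg D$ and height at most $\hgt D$.

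Take $n$ large, and consider the classical limit of $\rho_n(u_1u_2u_3)$. First let $\zeta=1$. The factor $d_-^{l-j}$ contributes a positive multiple of $\bar\epsilon_j$, which we expand as an average of permutations $\sigma$ of $\{j+1,\dots,n\}$. If $\sigma\{j+1,\dots,l\}$ is disjoint from $\{j+1,\dots,k\}$, the resulting diagram is $D$. Otherwise some sources are joined to targets, and the diagram has fewer strands. By~\eqref{mult}, for any $\zeta$ we obtain a positive multiple of $[D]_n$ plus diagrams with fewer strands.

Now fix $d$ and $h$, and restrict to $\deg D=d$ and $\hgt D\le h$. By Theorem~\ref{pbw}, our products are expressed in terms of the $b_D$ by a finite square matrix over $\cO$. We have shown that its classical limit is triangular with nonzero diagonal. This proves the first assertion.

Suppose the second assertion holds for $i$. By the first assertion, modulo $\B_{<i}$, the spaces $\one_k\B\one_i$, $\one_i\B\one_l$ and $\one_i\B\one_i$ are spanned by $\mathcal U_{k,i}\mathcal M_i$, $\mathcal M_i\mathcal W_{i,l}$ and $\mathcal M_i$, respectively. Thus $\one_k\B\one_i\B\one_l$ is spanned modulo $\B_{<i}$ by $\mathcal U_{k,i}\mathcal M_i\mathcal W_{i,l}$. This is the assertion for $i+1$.
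\end{proof}

At level zero, we recover the extended form of the isomorphism $\one_0\B\one_0\cong\E^>$ of~\cite{GGS2}.

\begin{Corollary}\label{spherical}
We have $\one_0\Be\one_0\cong\E^+$.
\end{Corollary}

\begin{proof}
By Proposition~\ref{second}, the left side is generated by the $\p_r$ and $\Delta_m$. By Theorem~\ref{limit}, it embeds in $\prod_n\epsilon_0\sD_n\epsilon_0$. Now apply Section~\ref{eha}.
\end{proof}

\subsection{The algebras $Q_k$}

To compare level $k$ with level zero, we set the first $k$ variables equal to zero.

\begin{Lemma}\label{restrict}
Let $V$ be a $\sD_n$-module, $k<n$, and $U=X_1V+\dots+X_kV$. Then $U$ is stable under all $X_i$, all $Y_i^{\pm1}$, and the $T_i$ with $i\ne k$. On $V/U$, the $T_i$, $X_i$, $Y_i^{\pm1}$ with $i>k$ define an action of $\sD_{n-k}(q,t)$ which commutes with $Y_1,\dots,Y_k$.
\end{Lemma}

\begin{proof}
Stability under the $X_i$ and $T_i$ follows from (H1) and the Bernstein relation. The rest follows by iterating the case $k=1$. In that case, $U=\gamma V$ is stable under the $Y_i^{\pm1}$ by~\eqref{gY}. Put
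\[
\gamma'=X_2T_2^{-1}\cdots T_{n-1}^{-1}=qT_1^{-1}\gamma=T_1\gamma+(q-1)\gamma .
\]
It satisfies~\eqref{gT} for the indices $2,\dots,n$ by (H1), and $\gamma'Y_i=Y_{i+1}\gamma'$ for $2\le i<n$. Modulo $\gamma\sD_n$, we have
\[
Y_2\gamma'=T_1Y_1\gamma=tT_1\gamma Y_n\equiv t\gamma'Y_n,\qquad\gamma'Y_1=qT_1^{-1}Y_2\gamma=Y_1T_1\gamma\equiv Y_1\gamma'.\qedhere
\]
\end{proof}

We can now prove the main structure theorem.

\begin{Theorem}\label{layers}
For every $k\ge0$, we have $Q_k\cong\sD_k(q,qt)\otimes\E^>$ and $Q_k^{\mathrm{ext}}\cong\sD_k(q,qt)\otimes\E^+$.
\end{Theorem}

\begin{proof}
We may assume $k\ge1$. In $Q_k$, we have $d_+d_-=0$. By Lemma~\ref{phi}, and in particular~\eqref{bottom}, there is a homomorphism $\sD_k(q,qt)\to Q_k$ with $T_i\mapsto T_i$, $X_i\mapsto y_i$ and $Y_i\mapsto z_i$. By Proposition~\ref{second}, $\mathcal M_k$ is a basis of $Q_k$. So this homomorphism is injective. Call its image $\sD$, and let $\mathcal Z$ be the span of the ordered monomials in the $\tp_{r,m}$. Then multiplication $\sD\otimes\mathcal Z\to Q_k$ is bijective.

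We first show that $\mathcal Z$ is the centralizer of $\sD$. Identities in $\B$ can be checked under the maps $\rho_n$. Hence $\p_r$ commutes with the $T_i$ and $y_i$, and by~\eqref{comm},
\[
[z_1,\p_r]=(t^r-1)y_1^rz_1 .
\]
Applying~\eqref{comm} to $\sD_k(q,qt)$ instead, we find that in $Q_k$
\[
[z_1,\,y_1^r+\dots+y_k^r]=((qt)^r-1)y_1^rz_1 .
\]
Thus $\tp_r$ centralizes $\sD$. The derivations $\partial_m$ act on $Q_k$ and preserve $\sD$, since $\partial_m\varphi=z_1^m\varphi$. So they preserve the centralizer of $\sD$, which therefore contains $\mathcal Z$. Conversely, if $\sum_\zeta u_\zeta\zeta$ centralizes $\sD$, then each $u_\zeta\in\sD$ is central, and so is a scalar by Lemma~\ref{ideals}. Hence $\mathcal Z$ is a subalgebra stable under the $\partial_m$, and $Q_k=\sD\otimes\mathcal Z$ as algebras.

Next we identify $\mathcal Z$. Let $F(\tp)$ be an expression built from the $\tp_r$ on level $k$ using linear combinations, products and the $\partial_m$. Let $F(\p)$ be the same expression in the $\p_r$ on level zero. We claim that $F(\tp)\in\B_{<k}$ implies $F(\p)=0$.

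Apply Lemma~\ref{restrict} to $V=\sD_n$. On $V/U$, the elements $X_1,\dots,X_k$ act as zero, and $Y_1,\dots,Y_k$ commute with $\sD_{n-k}$. Therefore $\rho_n(F(\tp))$ acts on $V/U$ as $\rho_{n-k}(F(\p))$. On the other hand, Proposition~\ref{second} shows that each element of $\one_k\B_{<k}\one_k$ is a combination of products beginning with $T_wz^\beta y^\alpha x_+$. Here $x_+$ acts as $X_k$, so these products map $V$ into $U$. Thus $\rho_{n-k}(F(\p))$ annihilates $V/U$. By (H2), this module is nonzero and free over $\K[X_{k+1},\dots,X_n]$, so it is faithful by Lemma~\ref{ideals}. Hence $\rho_{n-k}(F(\p))=0$ for all $n>k$, which proves the claim.

We obtain a homomorphism $\mathcal Z\to\one_0\B\one_0\cong\E^>$ which commutes with the $\partial_m$. It takes the basis of ordered monomials to the corresponding basis on level zero, so it is an isomorphism.

Finally, put
\[
\widetilde\Delta_m=\Delta_m-\frac{z_1^m+\dots+z_k^m}{1-(qt)^{-m}}\in Q_k^{\mathrm{ext}}.
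\]
These elements commute with each other, and with $\sD$ by~\eqref{comm}. Their commutators with $\mathcal Z$ are given by $\partial_m$. Thus $Q_k^{\mathrm{ext}}=\sD\otimes(\mathcal Z\rtimes\K[\widetilde\Delta_m])$, and the second factor is $\E^+$ by Corollary~\ref{spherical}.
\end{proof}

The consequences for representations are as follows.

\begin{Corollary}\label{irreps}
\leavevmode
\begin{enumerate}
\item Taking the lowest nonzero level is a bijection from isomorphism classes of irreducible $\Be$-modules to those of irreducible $\sD_k(q,qt)\otimes\E^+$-modules, with $k\ge0$.
\item There is an exact functor from $\sD_k(q,qt)\otimes\E^+$-modules to $\Be$-modules which sends $N$ to a module vanishing below level $k$, equal to $N$ on level $k$, and equal to $\bigoplus_{u\in\mathcal U_{j,k}}u\otimes N$ on level $j\ge k$.
\item Taking the highest nonzero level is a bijection from isomorphism classes of irreducible $\B$-modules with finitely many nonzero levels to those of irreducible $\sD_n(q,t)$-modules, with $n\ge0$.
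\end{enumerate}
Parts \textup{(1)} and \textup{(2)} also hold for $\B$ and $\E^>$.
\end{Corollary}

\begin{proof}
For an idempotent $e$ of an algebra $A$, the map $M\mapsto eM$ is a bijection from irreducible $A$-modules with $eM\ne0$ to irreducible $eAe$-modules~\cite[Section~6.2]{Gr}. Its inverse takes $N$ to the unique irreducible quotient of $Ae\otimes_{eAe}N$. For (1), apply this to $A=\Be/\langle\one_0,\dots,\one_{k-1}\rangle$ and $e=\one_k$, and use Theorem~\ref{layers}. For (2), use the functor $Ae\otimes_{eAe}-$. By Proposition~\ref{second}, $\one_jAe$ is a free right $eAe$-module with basis $\mathcal U_{j,k}$. For (3), take $A=\B/\B_{>n}$ and $e=\one_n$, so that $eAe=\sD_n(q,t)$ by Theorem~\ref{pbw}.
\end{proof}

\begin{Example}
Let $\lambda$ and $\mu$ be partitions, and let $V_\mu$ be the module of vector-valued polynomials of shape $\mu$ for $\sD_{|\mu|}(q,qt)$. Part (2) produces a $\Be$-module whose lowest nonzero level is $V_\mu\otimes\widetilde W_\lambda$, placed at level $|\mu|$.
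\end{Example}

\section{The full elliptic Hall algebra}\label{loc}

Let $\Bh$ be obtained from $\B$ by adjoining $\varphi^{-1}$ on each positive level, and put $\iota=\varphi^{-1}d_+$. The map $\rho_n$ extends to $\Bh\to\bigoplus_{k,l}\epsilon_k\sDh_n\epsilon_l$. For $k<n$, the arrow $\iota$ acts as the inclusion $\epsilon_kV\subset\epsilon_{k+1}V$. We begin by locating the rank inside $\Bh$.

\begin{Lemma}\label{iota}
On level $k$, we have $\iota T_i=T_i\iota$, $\iota y_i=y_i\iota$, $\iota z_i=z_i\iota$, and
\[
T_{k+1}\iota^2=\iota^2,\qquad\iota d_-=1+qd_-T_k^{-1}\iota\quad(k\ge1).
\]
The element $K$ given on level $k$ by $q^k(1+(q-1)d_-\iota)$ is central and invertible, and $\rho_n(K)=q^n$.
\end{Lemma}

\begin{proof}
The relations with $T_i$ and $z_i$ follow from~\eqref{dT}, \eqref{dz} and Lemma~\ref{phi}. Substitute $d_+=\varphi\iota$. The second relation in~\eqref{dphi} becomes $\varphi T_k\iota=q\iota\varphi$, which gives $\iota y_i=y_i\iota$. Hence $d_+^2=q^{-1}\varphi^2T_{k+1}\iota^2$, and $T_1d_+^2=d_+^2$ becomes $T_{k+1}\iota^2=\iota^2$. The first relation in~\eqref{dphi} gives $d_-d_+=q\varphi d_-T_k^{-1}\iota$, so the definition of $\varphi$ becomes the formula for $\iota d_-$.

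Put $\nu=d_-\iota$. It commutes with the $T_i$, $y_i$ and $z_i$. Multiplying the formula for $\iota d_-$ by $\iota$ on the right, or by $d_-$ on the left, gives $\iota\nu=(1+q\nu)\iota$ and $\nu d_-=d_-(1+q\nu)$. Thus $K$ is central. Also $\rho_n(\nu\one_k)=[n-k]\epsilon_k$, so $\rho_n(K)=q^n$.

On level $k\ge1$, the relation~\eqref{bottom} reads
\begin{equation}\label{conj}
(\varphi^{-1}z_1\varphi)\,C=qt\,z_k,\qquad C:=1+(q-1)\iota d_- .
\end{equation}
So $C$ is invertible. Since $1+ba$ is invertible whenever $1+ab$ is, $K$ is invertible on level $k-1$. Explicitly, $C^{-1}=1-(q-1)q^{k-1}K^{-1}\iota d_-$.
\end{proof}

The arguments of Section~\ref{basis} now carry over.

\begin{Theorem}\label{double}
\leavevmode
\begin{enumerate}
\item The space $\one_k\Bh\one_l$ is a free $\K[K^{\pm1}]$-module with a basis indexed by all $(k,l)$-diagrams. The map $\prod_n\rho_n$ is injective on $\Bh$, and $\B$ embeds in $\Bh$.
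\item There are automorphisms $\tau_\pm$ of $\Bh$ which fix $T_i$, $d_-$ and $\iota$ and act by
\[
\tau_+\colon(y_1,z_1)\mapsto(y_1,y_1z_1),\qquad\tau_-\colon(y_1,z_1)\mapsto(z_1y_1,z_1).
\]
They satisfy $\tau_+\tau_-^{-1}\tau_+=\tau_-^{-1}\tau_+\tau_-^{-1}$.
\item We have $\one_0\Bh\one_0\otimes_{\K[K^{\pm1}]}\K(K)\cong\E\otimes_\K\K(K)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $\mathcal S_{d,h}$ be the $\K[K^{\pm1}]$-span of the elements $d_-^az^\beta T_wy^\alpha\iota^b$, with integer exponent vectors satisfying $\|\alpha\|\le d$ and $\|\beta\|\le h$. As before, left multiplication by $d_-$ or $T_i$ preserves $\mathcal S_{d,h}$, and $z_i^{\pm1}$ raises $h$ by at most one. By Lemma~\ref{iota} and induction on $a$, $\iota$ preserves $\mathcal S_{d,h}$. Hence so does $C^{\pm1}$.

We claim that $\varphi^{\pm1}\mathcal S_{d,h}\subset\mathcal S_{d+1,h}$. By~\eqref{dphi}, it suffices to treat $a=0$. For $\varphi$, use~\eqref{phiz} with $d_+=\varphi\iota$. For $\varphi^{-1}$, note that~\eqref{conj} gives, on level $N$,
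\[
\varphi^{-1}z^\beta=(qt\,z_NC^{-1})^{\beta_1}z_1^{\beta_2}\cdots z_{N-1}^{\beta_N}\varphi^{-1},
\]
and apply Lemma~\ref{bern}. Thus $\mathcal S_{d,h}$ contains every word in $T_i$, $d_-$, $\iota$, $\varphi^{\pm1}$, $z_i^{\pm1}$ with at most $d$ letters $\varphi^{\pm1}$ and at most $h$ letters $z_i^{\pm1}$.

Consider $d_-^{N-k}z^\beta T_wy^\alpha\iota^{N-l}$. As in Theorem~\ref{pbw}, we may assume that each of $(\beta_{k+1},\dots,\beta_N)$ and $(\alpha_{l+1},\dots,\alpha_N)$ lists its nonzero entries in decreasing order, followed by its zeros. The element then depends on $w$ only through its double coset for the stabilizers. If the monomial $Y^\beta wX^\alpha$ has a closed strand labeled $(0,0)$, we may take $w(N)=N$ and $\alpha_N=\beta_N=0$. We can then lower $N$, because $d_-\iota\in\K[K]$. The remaining elements $\widehat b_D$ are indexed by diagrams, with $N=|D|$, and those with $\deg D\le d$ and $\hgt D\le h$ span $\mathcal S_{d,h}$.

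For $n\ge|D|$, the classical limit of $\rho_n(\widehat b_D)$ is a positive multiple of $[D]_n$. If $\sum f_D(K)\widehat b_D$ is killed by all $\rho_n$, then $f_D(q^n)=0$ for all large $n$, so every $f_D$ vanishes. This proves freeness and injectivity. The map $\B\to\Bh$ is injective because $\prod_n\rho_n$ is injective on $\B$.

(2) By~\eqref{gT} and~\eqref{gY}, $\sDh_n$ has an automorphism which fixes the $T_i$ and $Y_i$ and sends $\gamma$ to $Y_1\gamma$. By (H3), it has one which fixes the $T_i$ and $X_i$ and sends $\pi$ to $X_1\pi$. These fix the $\epsilon_k$ and act on $(X_1,Y_1)$ by the formulas for $\tau_-$ and $\tau_+$, which do not depend on $n$. The algebra $\Bh$ is generated by $T_i$, $d_-$, $\iota$, $y_1^{\pm1}$ and $z_1^{\pm1}$. So these automorphisms and their inverses preserve the image of $\prod_n\rho_n$, and they act on $\Bh$ by (1). Both sides of the braid relation send $(y_1,z_1)$ to $(z_1^{-1},z_1^{-1}y_1z_1)$.

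(3) The computation in Lemma~\ref{powers} shows that on level zero, $\rho_n$ sends $d_-^r(y_1\cdots y_r)^{\pm1}\iota^r$ and $d_-^r(z_1\cdots z_r)^{\pm1}\iota^r$ to $[r]!\,e_r(X^{\pm1})\epsilon_0$ and $[r]!\,e_r(Y^{\pm1})\epsilon_0$, each multiplied by $1$ or by $q^{r(n-r)}$. The latter factor is the image of $q^{-r^2}K^r$. Hence, for all $r,m\ne0$, the sequences $p_r(X)\epsilon_0$ and $p_m(Y)\epsilon_0$ come from elements of $\mathcal S_{|r|,0}$ and $\mathcal S_{0,|m|}$. By (1) and Section~\ref{eha}, we obtain a homomorphism $\E\to\one_0\Bh\one_0$.

Elements whose images under $\rho_n$ are independent over $\K$ for all large $n$ are independent over $\K(K)$. So this homomorphism remains injective over $\K(K)$.

For surjectivity, note that for $r,m\ne0$ the image also contains a preimage of $\frac1r\partial_mp_r(X)\epsilon_0$. It is a multiple of a commutator of the elements above, so it lies in $\mathcal S_{|r|,|m|}$. For every $(r,m)\ne(0,0)$, we thus have an element of the image lying in $\mathcal S_{|r|,|m|}$, with classical limit $\sum_iX_i^rY_i^m\bar\epsilon_0$ under $\rho_n$. Ordered monomials in these elements are indexed by $(0,0)$-diagrams, and they are independent over $\K(K)$ by~\eqref{mult}. Those with $\deg D\le d$ and $\hgt D\le h$ lie in $\one_0\mathcal S_{d,h}\one_0$, and their number equals its rank. So they span it over $\K(K)$.
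\end{proof}

\end{document}
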